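\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\tK}{\widetilde{\mathrm{K}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\detgr}{\mathrm{det}^{\mathrm{gr}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
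\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Torsion volume forms via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Naef and Safronov on the existence of torsion volume forms on derived mapping stacks. The original argument makes the graded determinant into a map of $\mathbb{E}_\infty$ rings. We use instead that a pointed line bundle on the rank zero part of $K$-theory has no automorphisms and is determined by characters of the groups $\GL_r$. This reduces the theorem to the projection formula and the identity $\det(g\otimes\id_V)=\det(g)^{\rk V}$.
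\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Volume forms on mapping stacks}

Naef and Safronov \cite{NS} have adapted Reidemeister--Turaev torsion to derived algebraic geometry, where it produces volume forms on mapping stacks $\Map(X,Y)$, that is, trivializations of $\det(\bL_{\Map(X,Y)})$. The role of a cell decomposition of $X$ is played by a \emph{simple structure}. This expresses the $K$-theory class of $\cO_X$ as a chain $e_\K(X)$ of points of $X$ with coefficients in $\K(k)$. Replacing the coefficients by their ranks gives the Euler class $e(X)$. Write $p_\sharp\cO_X$ for the homology of $X$. We reprove the main existence theorem \cite[Theorem 2.8]{NS} in its full generality.

\begin{theorem}[See Theorem \ref{thm:main} for all cases]
Let $X$ be a derived prestack with a simple structure and $Y$ a derived prestack of pure dimension $n$. Suppose that $n=0$ or that $\det(p_\sharp\cO_X)$ is trivialized. Suppose also that $Y$ has a volume form or that $e(X)$ is trivialized. These data determine a volume form on $\Map(X,Y)$, and $\dim\Map(X,Y)=n\chi(X)$.
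\end{theorem}

As in \cite{NS}, the theorem is read off from a formula for the determinant of the homology of a family $E$ of rank $n$ perfect complexes on $X$:
\begin{equation}\label{eq:intro}
\det(\pi_\sharp E)\cong\langle\det E_\bullet,e(X)\rangle\otimes\det(p_\sharp\cO_X)^{\otimes n}.
\end{equation}
The first factor is the tensor product of the lines $\det E_x$ over the points $x$ of the chain $e(X)$, taken with multiplicities.

\subsection*{Characters}

The projection formula writes $[\pi_\sharp E]$ in terms of products $[E_x]\cdot v$ with $v\in\K(k)$. The difficulty is to compute the determinant of such a product, coherently in both variables and over derived rings. In \cite[Section 2.1]{NS} this is done in three steps. Graded lines are given a second tensor product, with sign rules for its braiding and distributivity. The determinant is then made a functor of $\mathbb{E}_\infty$ semiring categories. Finally, these structures are carried to derived rings by left Kan extension from smooth algebras.

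We need none of these steps. After replacing $[E_x]$ by the rank zero class $\xi=[E_x]-n$, the formula to be proven is
\[\det(\xi\cdot v)\cong\det(\xi)^{\otimes\rk v}.\]
Regard both sides as pointed line bundles on the prestack of all rank zero classes $\xi$. By the group completion theorem such line bundles form a \emph{set}, and they are distinguished by characters of the groups $\GL_r$. So there are no signs to choose and no coherences to verify. It is enough to compare two characters, which amounts to computing the determinant of a block diagonal matrix.

\subsection*{Earlier work}

The definitions and formula \eqref{eq:intro} are due to \cite{NS}, who follow the use of assembly maps in \cite{DWW}. Proposition \ref{prop:index} is their Theorem 1.12; we prove it by the same projection formula argument, in a shorter form. Our contribution is the passage from that proposition to \eqref{eq:intro}. No result of \cite{NS} is used in the proof, and we do not revisit their computations for surfaces, $3$-manifolds and loop stacks.

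Lieblich and Olsson \cite[Section 6]{LO}, following a suggestion of Bhatt, have a different route to the multiplicativity of the determinant on a ringed site. It identifies graded lines with the sheafified $1$-truncation of $K$-theory (see also \cite[Section 12]{BS}). To apply it here one would still have to compute the resulting product and extend it to derived rings, over which line bundles do not form a $1$-type.

The ideas we combine are classical. Testing natural operations in $K$-theory on representations of $\GL_r$ goes back to Quillen, see \cite[Section IV.5]{Weibel}. Virtual bundles of rank zero are a basic tool in Deligne's work on the determinant of cohomology \cite{Deligne}. Rigidity of operations on $K$-theory in the regular setting was studied by Riou \cite{Riou}, and Eriksson \cite{Eriksson} used it to construct canonical isomorphisms in virtual categories.

\subsection*{Notation}

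\begin{itemize}
\item $k$ is an arbitrary commutative ring and $\pt=\Spec k$. Derived rings are simplicial commutative $k$-algebras; in characteristic zero these are the same as connective commutative dg algebras.
\item $\Lambda$ is the ring of locally constant functions $\Spec k\to\Z$, in which ranks of perfect $k$-modules take values. If $\Spec k$ is connected, $\Lambda=\Z$.
\item Connective spectra are identified with grouplike $\mathbb{E}_\infty$ spaces, and we omit $\Omega^\infty$. The connective $K$-theory of $\Perf(R)$ is denoted by $\K(R)$, or by $\K(S)$ if $S=\Spec R$.
\item For a space $T$ and a spectrum $A$ we put $\C_\bullet(T;A)=\Sigma^\infty_+T\otimes A$. Thus a map $\C_\bullet(T;A)\to A'$ is a family of maps $A\to A'$ parametrized by $T$.
\end{itemize}

\section{Preliminaries}

In this section we recall simple structures and use them to express homology in terms of fibers.

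\subsection{Simple structures}

Fix a derived prestack $p\colon X\to\pt$ satisfying the finiteness conditions of \cite{NS}.

\begin{assumption}\label{assumption}
The object $\cO_X\in\QCoh(X)$ is compact and $p^*$ has a left adjoint $p_\sharp$. For each $x\in X(k)$ the functor $x^*$ has a left adjoint $x_\sharp$, and the canonical map $x_\sharp(x^*G\otimes V)\to G\otimes x_\sharp V$ is invertible for all $G\in\QCoh(X)$ and $V\in\Mod_k$.
\end{assumption}

Since pullbacks preserve colimits, $p_\sharp$ and $x_\sharp$ preserve compact objects. In particular $p_\sharp\cO_X$ is perfect, and we set $\chi(X)=\rk(p_\sharp\cO_X)$. Let $\K^\omega(X)$ be the $K$-theory of the category $\QCoh(X)^\omega$ of compact objects. The family of functors $x_\sharp$ induces the \defterm{assembly map}
\[\alpha\colon\C_\bullet(X(k);\K(k))\longrightarrow\K^\omega(X).\]

\begin{defn}
A \defterm{simple structure} on $X$ consists of a point $e_\K(X)\in\C_\bullet(X(k);\K(k))$ and a path from $\alpha(e_\K(X))$ to $[\cO_X]$. Its \defterm{Euler class} $e(X)\in\C_\bullet(X(k);\Lambda)$ is obtained from $e_\K(X)$ by applying $\rk\colon\K(k)\to\Lambda$.
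\end{defn}

From now on $X$ is equipped with a simple structure.

\subsection{Homology in families}

Let $S=\Spec R$ be a derived affine scheme and $\pi\colon S\times X\to S$ the projection. Then $\QCoh(S\times X)$ is the category of $R$-modules in $\QCoh(X)$. Colimit-preserving $k$-linear functors, and transformations between them, extend to $R$-modules compatibly with base change in $R$. The functor $p_\sharp$ is $k$-linear: the map $p_\sharp(G\otimes V)\to p_\sharp(G)\otimes V$ is invertible for $V=k$, and both sides preserve colimits in $V$. The same holds for $x_\sharp$. In particular $p_\sharp$ extends to a left adjoint $\pi_\sharp$ of $\pi^*$ which commutes with base change in $S$.

The tensor product induces a pairing $\K(S)\otimes\K(k)\to\K(S)$, written $\xi\cdot v$. For a map of spaces $\xi\colon X(k)\to\K(S)$ let
\[\langle\xi,-\rangle\colon\C_\bullet(X(k);\K(k))\longrightarrow\K(S)\]
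be given by the family of maps $v\mapsto\xi_x\cdot v$. It is additive in $\xi$. For $E\in\Perf(S\times X)$ we denote by $E_\bullet$ the family of its restrictions $E_x\in\Perf(S)$.

\begin{prop}\label{prop:index}
For $E\in\Perf(S\times X)$ the complex $\pi_\sharp E$ is perfect, and there is a path
\[[\pi_\sharp E]\sim\langle[E_\bullet],e_\K(X)\rangle\]
in $\K(S)$, natural in $(S,E)$.
\end{prop}
\begin{proof}
For $F\in\QCoh(X)^\omega$ put $\Phi(F)=\pi_\sharp(E\otimes F)$. For $N\in\Mod_R$ we have
\[\Hom_R(\Phi(F),N)\cong\Hom_{\QCoh(X)}(F,E^\vee\otimes\pi^*N),\]
where on the right the $R$-action is forgotten. This preserves colimits in $N$. So $\Phi$ is an exact functor $\QCoh(X)^\omega\to\Perf(S)$, and $\Phi(\cO_X)=\pi_\sharp E$.

Assumption \ref{assumption} gives an isomorphism
\[p_\sharp(G\otimes x_\sharp V)\cong p_\sharp x_\sharp(x^*G\otimes V)\cong x^*G\otimes V\]
of $k$-linear functors of $G\in\QCoh(X)$, natural in $x$ and $V$. Extending it to $R$-modules we get $\Phi(x_\sharp V)\cong E_x\otimes V$, naturally in $x$, $V$ and $(S,E)$. Hence $\K(\Phi)\circ\alpha\simeq\langle[E_\bullet],-\rangle$. Now evaluate at $e_\K(X)$ and use the path $\alpha(e_\K(X))\sim[\cO_X]$.
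\end{proof}

Suppose $Y$ admits deformation theory and $\bL_Y$ is perfect. Then $\Map(X,Y)$ admits deformation theory, and its cotangent complex at an $S$-point $f\colon S\times X\to Y$ is
\begin{equation}\label{eq:cotangent}
\bL_{\Map(X,Y)}|_f\cong\pi_\sharp f^*\bL_Y.
\end{equation}
This is standard, see \cite[Proposition B.3.5]{Rozenblyum}. The formula holds because, for a connective $R$-module $N$, the space of extensions of $f$ to $\Spec(R\oplus N)\times X$ is $\Map(f^*\bL_Y,\pi^*N)=\Map_R(\pi_\sharp f^*\bL_Y,N)$. By Proposition \ref{prop:index} the complex \eqref{eq:cotangent} is perfect.

\section{Determinant lines and volume forms}

In this section we compute the determinant of a product with a rank zero class and deduce the main theorem.

\subsection{Determinants}

Let $\Vect(R)$ be the space of finitely generated projective $R$-modules, an $\mathbb{E}_\infty$ monoid under $\oplus$. Its rank $r$ part $\Vect_r$ is the Zariski classifying stack $\B\GL_r$. Let $\Pic=\B\Gm$ be the stack of line bundles and $\Pic^\Z$ the stack of graded line bundles, with the usual tensor product and Koszul sign rule. We use three standard facts. The first two make up the definition of the determinant of a perfect complex.
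\begin{enumerate}
\item[(K)] For every derived ring $R$ the map $\Vect(R)\to\K(R)$ is a group completion \cite[Section 1]{Heleodoro}.
\item[(D)] The map $W\mapsto(\wedge^{\rk W}W,\rk W)$ takes $\oplus$ to $\otimes$ and extends to a map $\detgr=(\det,\rk)\colon\K\to\Pic^\Z$ of presheaves of connective spectra \cite[Section 3.1]{STV}, \cite[Theorem 3.9]{Heleodoro}.
\item[(G)] For an $\mathbb{E}_\infty$ monoid $M$ with group completion $M^{\mathrm{gp}}$ the map $\rH_\bullet(M;\Z)[\pi_0(M)^{-1}]\to\rH_\bullet(M^{\mathrm{gp}};\Z)$ is an isomorphism \cite{MS}.
\end{enumerate}

Let $\tK(R)\subset\K(R)$ be the union of the components of rank zero. It is preserved by multiplication by $\K(k)$. As $\Pic$ is the degree zero part of $\Pic^\Z$, the determinant restricts to a map of presheaves of spectra $\det\colon\tK\to\Pic$.

The ring $\Lambda$ acts on the group scheme $\Gm$ by powers. So $\Pic(T)$ is a connective $\Lambda$-module for every prestack $T$, with $m\in\Lambda$ acting by $L\mapsto L^{\otimes m}$. A family of line bundles $\lambda\colon X(k)\to\Pic(T)$ therefore extends to a $\Lambda$-linear map
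\[\langle\lambda,-\rangle\colon\C_\bullet(X(k);\Lambda)\longrightarrow\Pic(T),\]
and this pairing is $\Lambda$-bilinear.

\subsection{Line bundles on rank zero $K$-theory}

Let
\[\cA=\Map_*(\tK,\Pic)\]
be the space of pointed maps of prestacks, that is, of line bundles on $\tK$ trivialized at the point $0$. It is a connective spectrum under the tensor product. Consider the maps
\[j_r\colon\Vect_r\longrightarrow\tK,\qquad W\mapsto[W]-r[\cO].\]
For $L\in\cA$ the group $\GL_r$ acts on the fiber of $j_r^*L$ at $\cO^{\oplus r}$ by a character $\theta_r(L)\colon\GL_r\to\Gm$.

\begin{lm}\label{lm:rigid}
The space $\cA$ is discrete, and $L\in\cA$ is determined by the characters $\theta_r(L)$, $r\geq0$.
\end{lm}
\begin{proof}
Fix a derived ring $R$ and consider the map
\[\colim\bigl(\Vect(R)\xrightarrow{\oplus R}\Vect(R)\xrightarrow{\oplus R}\cdots\bigr)\longrightarrow\K(R)\]
given on the $r$-th term by $W\mapsto[W]-r[R]$. Every object of $\Vect(R)$ is a summand of some $R^{\oplus r}$, so inverting the class of $R$ inverts all of $\pi_0\Vect(R)$. By (K) and (G) the map is thus an isomorphism on homology. Restricting to the components of rank zero, we find that
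\[(j_r)_r\colon\colim_r\Vect_r(R)\longrightarrow\tK(R)\]
is an isomorphism on homology, and so becomes an equivalence after applying $\Sigma^\infty$. This map is natural in $R$ and preserves the base point, which on the left is $\Vect_0=\pt$. Since $\Pic$ is a presheaf of spectra, we conclude that
\[\cA\cong\lim_r\Map_*(\Vect_r,\Pic)=\lim_r\Map_*(\B\GL_r,\B\Gm).\]
Pointed maps of classifying stacks are homomorphisms of group objects. The groups $\GL_r$ and $\Gm$ and their Cartesian powers are ordinary schemes, and ordinary schemes embed fully faithfully into derived stacks. Hence $\Map_*(\B\GL_r,\B\Gm)$ is the set of characters of $\GL_r$.
\end{proof}

The two composites
\[\tK\otimes\K(k)\longrightarrow\tK\xrightarrow{\det}\Pic,\qquad
\tK\otimes\K(k)\xrightarrow{\det\otimes\rk}\Pic\otimes\Lambda\longrightarrow\Pic\]
give, by adjunction, maps of spectra $\mu,\nu\colon\K(k)\to\cA$. On points they are
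\[\mu(v)\colon\xi\mapsto\det(\xi\cdot v),\qquad\nu(v)\colon\xi\mapsto\det(\xi)^{\otimes\rk v}.\]

\begin{prop}\label{prop:product}
There is a homotopy $\mu\simeq\nu$, unique up to a contractible space of choices.
\end{prop}
\begin{proof}
Since $\K(k)$ is connective and $\cA$ is discrete, the space of maps of spectra $\K(k)\to\cA$ is the set $\Hom(\K_0(k),\cA)$. So we only have to show that $\mu[V]=\nu[V]$ for every finitely generated projective $k$-module $V$. Up to constant factors, the pullbacks of these line bundles along $j_r$ are $W\mapsto\det(W\otimes V)$ and $W\mapsto\det(W)^{\otimes\rk V}$. Their characters are
\[g\mapsto\det(g\otimes\id_V)\qquad\text{and}\qquad g\mapsto\det(g)^{\rk V}.\]
These agree: locally on $\Spec k$ the module $V$ is free, and then $g\otimes\id_V$ is block diagonal with $\rk V$ blocks equal to $g$. Lemma \ref{lm:rigid} finishes the proof.
\end{proof}

\subsection{Volume forms}

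We can now prove formula \eqref{eq:intro}.

\begin{prop}\label{prop:formula}
Let $S$ be a derived affine scheme and let $E\in\Perf(S\times X)$ have constant rank $n$. Then $\rk(\pi_\sharp E)=n\chi(X)$, and there is an isomorphism
\[\det(\pi_\sharp E)\cong\langle\det E_\bullet,e(X)\rangle\otimes\det(p_\sharp\cO_X)^{\otimes n}\]
of line bundles on $S$, natural in $(S,E)$.
\end{prop}
\begin{proof}
Define $\xi\colon X(k)\to\tK(S)$ by $\xi_x=[E_x]-n[\cO_S]$, so that $\det\xi=\det E_\bullet$. Applying Proposition \ref{prop:index} to $E$ and to $\cO_{S\times X}$ and subtracting, we obtain a path
\begin{equation}\label{eq:difference}
[\pi_\sharp E]-n[\cO_S\otimes p_\sharp\cO_X]\sim\langle\xi,e_\K(X)\rangle.
\end{equation}
The right-hand side has rank zero, which proves the first claim.

Restrict the homotopy of Proposition \ref{prop:product} along $\xi$. The result is a homotopy between the two maps of spectra
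\[\det\langle\xi,-\rangle,\ \ \langle\det\xi,\rk(-)\rangle\colon\ \C_\bullet(X(k);\K(k))\longrightarrow\Pic(S).\]
It is natural in $(S,\xi)$, being pulled back from $\tK$. Evaluating it at $e_\K(X)$ and applying $\detgr$ to \eqref{eq:difference} we get
\[\detgr(\pi_\sharp E)\otimes\detgr(p_\sharp\cO_X)^{\otimes(-n)}\cong\bigl(\langle\det E_\bullet,e(X)\rangle,0\bigr).\]
Multiply on the right by $\detgr(p_\sharp\cO_X)^{\otimes n}$ and forget the grading.
\end{proof}

\begin{defn}
Let $Y$ be a derived prestack which admits deformation theory and has a perfect cotangent complex. Put $\dim Y=\rk\bL_Y$; we say that $Y$ has \defterm{pure dimension} $n$ if this function is constant with value $n$. A \defterm{volume form} on $Y$ is a trivialization of $\det(\bL_Y)$, and a \defterm{squared volume form} is a trivialization of $\det(\bL_Y)^{\otimes2}$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a derived prestack with a simple structure and $Y$ a derived prestack of pure dimension $n$. Then $\dim\Map(X,Y)=n\chi(X)$. Suppose we are given one of
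\begin{enumerate}
\item[(A1)] the equality $n=0$;
\item[(A2)] a trivialization of $\det(p_\sharp\cO_X)$;
\item[(A3)] a trivialization of $\det(p_\sharp\cO_X)^{\otimes2}$, where $n$ is even;
\end{enumerate}
together with one of
\begin{enumerate}
\item[(B1)] a volume form on $Y$;
\item[(B2)] a trivialization of $e(X)\in\C_\bullet(X(k);\Lambda)$;
\item[(B3)] a squared volume form on $Y$ and a trivialization of the image of $e(X)$ in $\C_\bullet(X(k);\Lambda/2)$.
\end{enumerate}
These data determine a canonical volume form on $\Map(X,Y)$, the \defterm{torsion volume form}.
\end{thm}
\begin{proof}
For $x\in X(k)$ let $\ev_x\colon\Map(X,Y)\to Y$ be the evaluation map, and put $\lambda_x=\ev_x^*\det(\bL_Y)$. For each $S$-point $f\colon S\times X\to Y$ apply Proposition \ref{prop:formula} to $E=f^*\bL_Y$. By \eqref{eq:cotangent} this gives the dimension formula and, by naturality in $(S,f)$, an isomorphism
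\[\det(\bL_{\Map(X,Y)})\cong\langle\lambda,e(X)\rangle\otimes\det(p_\sharp\cO_X)^{\otimes n}\]
of line bundles on $\Map(X,Y)$.

Each of (A1), (A2) and (A3) trivializes the second factor. The first factor is trivialized by (B1), which trivializes the family $\lambda$, and by (B2), which trivializes $e(X)$. In case (B3), the fiber sequence $\Lambda\xrightarrow{2}\Lambda\to\Lambda/2$ turns the given trivialization into a point $e'\in\C_\bullet(X(k);\Lambda)$ with a path $e(X)\sim2e'$. Then
\[\langle\lambda,e(X)\rangle\cong\langle\lambda,2e'\rangle\cong\langle\lambda^{\otimes2},e'\rangle,\]
and the squared volume form trivializes the family $\lambda^{\otimes2}$.
\end{proof}

\begin{remark}
This is the volume form constructed in \cite{NS}. There the ring structure on $\Pic^\Z$ is applied to the splitting $\detgr(E_x)=(\det E_x,0)\otimes(\cO,n)$. On the second factor it acts by the unit law, and on the first it supplies a homotopy between $\mu$ and $\nu$. By Proposition \ref{prop:product} there is only one such homotopy.
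\end{remark}

\begin{thebibliography}{DWW03}

\bibitem[BS17]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423. arXiv:1507.06490.

\bibitem[Del87]{Deligne} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987), 93--177.

\bibitem[DWW03]{DWW} W. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. 190 (2003), 1--104.

\bibitem[Eri09]{Eriksson} D. Eriksson, \emph{A Deligne--Riemann--Roch isomorphism I: Preliminaries on virtual categories}. arXiv:0904.4059.

\bibitem[Hel20]{Heleodoro} A. Heleodoro, \emph{Determinant map for the prestack of Tate objects}, Selecta Math. 26 (2020). arXiv:1907.00384.

\bibitem[LO22]{LO} M. Lieblich and M. Olsson, \emph{Deformation theory of perfect complexes and traces}, Ann. K-Theory 7 (2022). arXiv:2104.12736.

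\bibitem[MS76]{MS} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

\bibitem[NS23]{NS} F. Naef and P. Safronov, \emph{Torsion volume forms}. arXiv:2308.08369.

\bibitem[Rio10]{Riou} J. Riou, \emph{Algebraic $K$-theory, $\mathbf{A}^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010), 229--264.

\bibitem[Roz21]{Rozenblyum} N. Rozenblyum, \emph{Connections on moduli spaces and infinitesimal Hecke modifications}. arXiv:2108.07745.

\bibitem[STV15]{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015), 1--40. arXiv:1102.1150.

\bibitem[Wei13]{Weibel} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
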